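\documentclass[11pt,leqno]{article}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\newcounter{claim}
\newenvironment{proof}[1][]%
 {\noindent\setcounter{claim}{0}{\sc proof#1 --- }}{\hfill$\Box$\vspace{2ex}}
\newenvironment{claim}%
 {\refstepcounter{claim}\vspace{1ex}\noindent\it Claim \arabic{claim}: }{\vspace{1ex}}
\newenvironment{proofclaim}%
 {\noindent}{ This proves Claim~\arabic{claim}.\vspace{1ex}}

\newcommand{\ov}{\overline}
\newcommand{\mc}{\mathcal}
\newcommand{\sm}{\setminus}
\newcommand{\one}{\mathbf{1}}

\title{More lines in pseudometric betweennesses and metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

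\maketitle

\begin{abstract}
In the plane, $n$ points that are not all on one line span at least $n$ lines. Chen and Chv\'atal conjectured the same for finite metric spaces, and the question is also open for the larger class of pseudometric betweennesses, where no distances are available.

We prove that every pseudometric betweenness on $n$ points with no universal line has $\Omega(n^{4/5})$ lines. The best published bounds were $\Omega(n^{2/5})$ for pseudometric betweennesses and $\Omega(n^{2/3})$ for metric spaces. Our bound also holds when there is a universal line, unless that line is generated by linearly many disjoint pairs. The proof finds linearly independent combinations of the characteristic vectors of lines.
\end{abstract}

\section{Introduction}

Erd\H{o}s \cite{E43} observed that $n$ points in the plane span at least $n$ lines unless they are collinear, and De Bruijn and Erd\H{o}s \cite{DBE} extended this to finite linear spaces. To state the planar theorem, one only needs to know which points lie between which others.

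In a metric space $(V,\rho)$, write $[abc]$ when $a,b,c$ are distinct and $\rho(a,b)+\rho(b,c)=\rho(a,c)$. Menger \cite{menger} noted the following properties of this relation.
\begin{itemize}
\item[(M0)] $[abc]$ holds only for distinct $a,b,c$.
\item[(M1)] $[abc]$ implies $[cba]$.
\item[(M2)] $[abc]$ excludes $[bac]$.
\item[(M3)] $[abc]$ and $[acd]$ together imply $[abd]$ and $[bcd]$.
\end{itemize}
Any ternary relation with these four properties is called a \emph{pseudometric betweenness}. Two distinct points $a,b$ \emph{generate} the \emph{line}
\[
\ov{ab}=\{a,b\}\cup\{x: [xab],\ [axb] \text{ or } [abx]\},
\]
which is \emph{universal} if it equals $V$.

\begin{conj}\label{conj.cc} (Chen and Chv\'atal \cite{CC})
A metric space on $n\ge2$ points with no universal line has at least $n$ lines.
\end{conj}

Beaudou et al.\ \cite{BBC} raised the same question for pseudometric betweennesses. This class is strictly larger: for instance, it contains a betweenness whose lines are those of the Fano plane, and no metric space has these lines \cite{BBC}. We refer to \cite{survey} for a survey of both problems.

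Aboulker, Chen, Huzhang, Kapadia and Supko \cite{ACHKS} obtained the first polynomial bounds: $\Omega(n^{1/2})$ lines for metric spaces and $\Omega(n^{2/5})$ for pseudometric betweennesses. Huang \cite{Huang} raised the metric bound to $\Omega(n^{2/3})$ by a proof that uses the distances. We know of no published improvement of the pseudometric bound. Our main result doubles its exponent.

\begin{thm}\label{thm.main}
Every pseudometric betweenness on $n\ge2$ points has at least $10^{-7}n^{4/5}$ lines, or has at least $n/2000$ pairwise disjoint pairs that generate a universal line.
\end{thm}

\begin{cor}\label{cor.main}
Every $n$-point pseudometric betweenness with no universal line has $\Omega(n^{4/5})$ lines. In particular, this holds for metric spaces.
\end{cor}

Aboulker, Matamala, Rochet and Zamora \cite{AMRZ} conjectured that, in a connected graph on $n\ge 2$ vertices, the number of lines plus the number of pairs generating a universal line is at least $n$. Matamala and Zamora \cite{MZ} proved this inequality for metric spaces with distances in $\{0,1,2\}$. Theorem~\ref{thm.main} shows that the sum is $\Omega(n^{4/5})$ in every pseudometric betweenness. We prove neither Conjecture~\ref{conj.cc} nor a linear lower bound, and we make no attempt to optimize constants.

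\medskip

From \cite{ACHKS} we take the partial order defined by a base point and the classification of pairs generating the same line. That classification is also the starting point of \cite{Huang}. Our last step is a rank argument, in the tradition of Bose's proof of Fisher's inequality \cite{Bose}.

Section~\ref{sect.pairs} collects facts about pairs generating the same line. In Section~\ref{sect.regular} we show that, if there are few lines, then geodesics are well behaved at almost every point. In Section~\ref{sect.paths} we find long paths, and in Section~\ref{sect.leaving} we study the lines that leave a path. Section~\ref{sect.main} completes the proof of Theorem~\ref{thm.main}.

\section{Pairs generating the same line}\label{sect.pairs}

Throughout, we consider a pseudometric betweenness on a set $V$ of $n$ points, and $m$ is its number of lines. A sequence $(p_1,\dots,p_t)$ is a \emph{geodesic}, written $[p_1\dots p_t]$, if $[p_ip_jp_l]$ whenever $i<j<l$. For distinct $a,b$ we set
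\[
I[a,b]=\{a,b\}\cup\{x:[axb]\},\qquad K(a,b)=\{x:[abx]\},
\]
so that $\ov{ab}=K(b,a)\cup I[a,b]\cup K(a,b)$. We also set $I[a,a]=\{a\}$, and we write $x\le_a y$ if $x\in I[a,y]$. The following consequences of (M0)--(M3) will be used without mention.

\begin{fact}\label{fact.basic}\leavevmode
\begin{enumerate}[(a)]
\item A point between two consecutive terms of a geodesic can be inserted there, and the result is a geodesic.
\item The relation $\le_a$ is a partial order, and its chains, listed in order, are geodesics.
\item The line $\ov{ab}$ consists of $K(b,a)$ and the points comparable with $b$ in $\le_a$.
\item If $c\ne a$, $c\le_a x$ and $c\le_a y$, then $[xay]$ does not hold.
\item If $[acb]$, then $K(a,b)\subseteq K(c,b)$.
\end{enumerate}
\end{fact}

Let $W\subseteq V$. Distinct points $a,b\in W$ are \emph{adjacent}, or \emph{neighbours}, \emph{in $W$} if $I[a,b]\cap W=\{a,b\}$. For distinct $y,z\in W$, the neighbours of $y$ that lie in $I[z,y]$ are its \emph{predecessors from $z$}, and those in $K(z,y)$ are its \emph{successors from $z$}. There is always at least one predecessor. When no set $W$ is named, we mean $W=V$. A \emph{path} is a geodesic whose consecutive points are adjacent. Every geodesic is contained in a path.

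\begin{lem}\label{lem.abc} (\cite[Lemmas 6.6--6.8]{ACHKS})
Two distinct pairs $\{a,b\}$ and $\{x,y\}$ that generate the same line satisfy one of the following.
\begin{itemize}
\item[$(\alpha)$] The points $a,b,x,y$ lie on a common geodesic.
\item[$(\beta)$] The four points are distinct, $a$ is adjacent to $b$, and $x$ is adjacent to $y$.
\item[$(\gamma)$] We have $[axb]$, $[ayb]$, $[xay]$, $[xby]$, and $K(a,b)$, $K(b,a)$, $K(x,y)$, $K(y,x)$ are empty.
\end{itemize}
In the last case the pairs are called \emph{$\gamma$-related}, and each is a \emph{$\gamma$-pair}. Distinct $\gamma$-pairs that generate the same line are disjoint and $\gamma$-related. If $\{a,a^*\}$, $\{b,b^*\}$, $\{x,x^*\}$ are pairwise $\gamma$-related and $[axb]$, then $x^*\notin\ov{ab}$.
\end{lem}

When $\{y,z\}$ is a $\gamma$-pair, we call $z$ an \emph{antipode} of $y$. Let $A(y)$ be the set of antipodes of $y$. If $z\in A(y)$, then $y$ has at least two predecessors from $z$, and $K(y,z)=K(z,y)=\emptyset$. We will often conclude that two points are not antipodes because some point lies beyond one of them.

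The next lemma extends \cite[Lemma 7.3]{ACHKS} from graphs to pseudometric betweennesses.

\begin{lem}\label{lem.antipodes}
$\sum_{y\in V}|A(y)|\le 6m^{3/2}$.
\end{lem}

\begin{proof}
Suppose a line is generated by $s$ $\gamma$-pairs. It is enough to show that $\binom s2\le m$. Let $F$ be the union of these pairs, and let $x^*$ be the partner of $x\in F$.

Take $a,b\in F$ from different pairs, and $x\in F\sm\{a,a^*,b,b^*\}$. The points $a^*,b^*$ belong to $\ov{ab}$. If $[axb]$, then $x^*\notin\ov{ab}$. If $[abx]$, then $[xax^*]$ gives $[bax^*]$, and then $[bx^*b^*]$ gives $[ax^*b^*]$. Similarly, if $[bax]$, then $[abx^*]$ and $[axb^*]$. Therefore
\[
J(a,b):=\{x\in F:[axb]\}=\{x\in F\cap\ov{ab}:x^*\notin\ov{ab}\}.
\]
Moreover, if $J(a,b)$ and $J(a,b^*)$ are both empty, then $F\cap\ov{ab}=\{a,a^*,b,b^*\}$. If they are not both empty, we name $b$ and $b^*$ so that $J(a,b)\ne\emptyset$.

In this way we assign a line $\ov{ab}$ to each choice of two pairs. If two different choices gave $\ov{ab}=\ov{cd}$, then $J(a,b)=J(c,d)\ne\emptyset$. The pairs $\{a,b\}$ and $\{c,d\}$ are neither adjacent nor $\gamma$-pairs, so they lie on a common geodesic. As they have a common interior point, an end of one lies strictly inside the other. This end belongs to just one of $J(a,b)$ and $J(c,d)$, a contradiction.
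\end{proof}

We say that ordered pairs $(x,u)$ and $(x',u')$ \emph{overlap} if $x\ne x'$ and the points $u,x',x,u'$ occur in this order on a geodesic, where $u=x'$ and $x=u'$ are allowed.

\begin{lem}\label{lem.overlap}
Suppose that each of $t$ ordered pairs sends arrows to at most $c$ of the others, and that any two pairs not joined by an arrow overlap. Then $t\le4c+2$.
\end{lem}

\begin{proof}
No three pairs $(x_i,u_i)$ overlap pairwise. Indeed, we would have $x_2\in I[u_1,u_2]$ and $x_3\in I[x_2,u_2]$, whence $x_2\le_{u_1}x_3$. By symmetry $x_3\le_{u_1}x_2$, although $x_2\neq x_3$. Mantel's theorem now gives $\binom t2\le ct+t^2/4$.
\end{proof}

\section{Ends and regular points}\label{sect.regular}

From now on we assume that $m\le10^{-7}n^{4/5}$, and we set $k=\lceil 8000\,m^{3/2}/n\rceil$. Then
\begin{equation}\label{eq.small}
km\le10^{-6}n.
\end{equation}
A point is \emph{light} if it has at most $k$ antipodes. By Lemma~\ref{lem.antipodes}, all but at most $n/1000$ points are light.

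A point $u\in W$ is \emph{terminal for $y$ in $W$} if $u\notin A(y)\cup\{y\}$ and $K(y,u)\cap W\subseteq A(y)$. For every $z\in W\sm(A(y)\cup\{y\})$, there is a terminal point $u$ with $z\le_y u$.

\begin{defi}
A point $y\in W$ is an \emph{end of $W$} if $|K(z,y)\cap W|\le2$ for some $z\in V\sm(A(y)\cup\{y\})$.
\end{defi}

\begin{lem}\label{lem.ends}
Every set $W\subseteq V$ has at most $14km$ light ends.
\end{lem}

\begin{proof}
For each light end $y$, we may replace $z$ by a point $u$ that is terminal for $y$ in $V$, since this only shrinks $K(z,y)$. Consider the resulting pairs $(y,u)$ that generate a given line. Draw an arrow from $(y,u)$ to $(y',u')$ if $y'\in K(u,y)\cup K(y,u)$. Each pair sends at most $k+2$ arrows.

If $(y,u)$ and $(y',u')$ are not joined, then $y'\in I[y,u]$ and $y\in I[y',u']$. Cases $(\beta)$ and $(\gamma)$ of Lemma~\ref{lem.abc} are impossible, so the points lie on a common geodesic and the pairs overlap. By Lemma~\ref{lem.overlap}, there are at most $4k+10\le 14k$ pairs.
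\end{proof}

\begin{defi}\label{defi.regular}
A point $y\in W$ is \emph{regular in $W$} if the following hold for every $z\in W\sm(A(y)\cup\{y\})$ not adjacent to $y$. Here all points, intervals and neighbours are taken in $W$, while lines and antipodes are those of $V$.
\begin{itemize}
\item[(R1)] $y$ has only one predecessor from $z$.
\item[(R2)] $y$ has a successor $x$ from $z$ such that $I[p,x]=I[p,y]\cup\{x\}$ whenever $[zpy]$.
\item[(R3)] There are no points $z_1,z_2,z_3$ such that $z_1\in I[y,z]$, the point $y$ lies between each two of them, and $\ov{yz_1}=\ov{yz_2}=\ov{yz_3}$.
\end{itemize}
\end{defi}

Of course, (R1) also holds when $z$ is adjacent to $y$.

We now show that most points are regular. We charge an irregular point $y$ to a line $\ov{yu}$ with $u$ terminal. The choice of $u$ ensures that few points $u$ are used for the same line. The points charged to the same line and the same $u$ form a chain, and the inner points of this chain can be charged to smaller lines.

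\begin{lem}\label{lem.regular}
For every $W\subseteq V$, at most $80km$ light points of $W$ are not regular in $W$.
\end{lem}

\begin{proof}
In this proof, all points, the sets $I$ and $K$, adjacency and terminal points are taken in $W$. An inclusion involving lines refers to their intersections with $W$, but equality of lines is equality in $V$. Let $h(a,b)$ be the largest number of steps of a geodesic in $W$ from $a$ to $b$. Then $[abc]$ implies $h(a,c)\ge h(a,b)+h(b,c)$.

Call $(x,u)$ \emph{admissible} if $u$ is terminal for $x$, is not adjacent to $x$, and $|K(x,u)|\le k$. We observe the following.
\begin{equation}\label{eq.chain}
\text{If $(x,u)$, $(x',u)$ are admissible and $\ov{xu}=\ov{x'u}$, then $x,x'$ are comparable in $\le_u$.}
\end{equation}
Otherwise $[xux']$. Some point lies between $u$ and $x'$. It belongs to $K(x,u)\subseteq A(x)$ and has $x'$ beyond it, which is impossible.

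Say that $(x',u')$ \emph{beats} $(x,u)$ if $\ov{x'u'}=\ov{xu}$, $[uxx'u']$ and $h(x',u')\ge h(x,u)$. Let $\mc F$ be the set of admissible pairs that are beaten by no admissible pair.

\begin{claim}\label{cl.anchors}
For each line $L$ there are at most $10k$ \emph{anchors}, each a point marked ``first'' or ``second'', such that every pair of $\mc F$ generating $L$ has an anchor in the marked position.
\end{claim}

\begin{proofclaim}
By K\H{o}nig's theorem, it suffices to bound the size of a family of such pairs with distinct first points and distinct second points. Draw an arrow from $(x,u)$ to $(x',u')$ if $x'$ or $u'$ belongs to $K(x,u)$. Each pair sends at most $2k$ arrows.

Two pairs $(x,u)$, $(x',u')$ of the family lie on a common geodesic, by Lemma~\ref{lem.abc}. If they are not joined, then $u$ and $u'$ are the two extreme points among $x,u,x',u'$. The order $u,x,x',u'$ is excluded, since one pair would beat the other. So the pairs overlap, and Lemma~\ref{lem.overlap} gives the bound $8k+2\le10k$.
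\end{proofclaim}

\begin{claim}\label{cl.R2}
At most $10km$ light points fail (R2).
\end{claim}

\begin{proofclaim}
Suppose $y$ fails (R2) for $z$, and take a terminal $u$ with $z\le_y u$. Then $(y,u)$ is admissible.

No successor $x$ of $y$ from $u$ satisfies $I[u,x]\subseteq\ov{yu}$. To see this, suppose $x$ does, and let $[zpy]$ and $s\in I[p,x]$. Then $s\in\ov{yu}$ and $p\le_u s$, which excludes $[yus]$. So $s$ is comparable with $y$ in $\le_u$, and hence $s\in I[p,y]\cup\{x\}$. Thus (R2) would hold.

It follows that no $x'\in K(u,y)$ satisfies $I[u,x']\subseteq\ov{yu}$. Therefore $(y,u)$ is not beaten, and no $y'>_u y$ satisfies $\ov{y'u}=\ov{yu}$. By \eqref{eq.chain}, each anchor accounts for at most one point $y$.
\end{proofclaim}

Let $Y$ be the set of light points that fail (R1) or (R3). For $y\in Y$, fix a point $u_0$ for which the condition fails. We may take $u_0$ to be terminal, because the failure persists when $z$ moves away from $y$. The \emph{candidates} for $y$ are $u_0$ and the points $u\in K(u_0,y)$ with $K(y,u)=\emptyset$ and $\ov{yu}\subseteq\ov{yu_0}$.

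\begin{claim}\label{cl.fork}
From each candidate $u$, the point $y$ has two predecessors or two successors.
\end{claim}

\begin{proofclaim}
If (R1) fails, then $y$ has two predecessors from $u_0$, and these are successors from any other candidate. If (R3) fails, then $u\in\ov{yz_1}=\ov{yz_2}=\ov{yz_3}$. No $z_i$ is an antipode of $y$, so no $z_i$ lies in $K(y,u)$. Hence two of the $z_i$ lie in $I[y,u]$, or two lie in $K(u,y)$. Since $y$ is between them, they give two distinct neighbours of $y$ on the same side.
\end{proofclaim}

Let $u(y)$ be a candidate maximizing $h(y,u(y))$. The pair $(y,u(y))$ is admissible.

\begin{claim}\label{cl.unbeaten}
Let $y\in Y$ and $u=u(y)$. If $y\le_u q$ and $\ov{qu}\subseteq\ov{yu}$, then no admissible pair beats $(q,u)$. In particular, $(y,u)\in\mc F$.
\end{claim}

\begin{proofclaim}
Suppose $(x',u')$ beats $(q,u)$, so that $[uyx'u']$. A point $s\in K(y,u')$ would lie in $K(x',u')\subseteq A(x')$ and satisfy $[sx'y]$. So $K(y,u')=\emptyset$. Since $I[y,u']\subseteq\ov{yu}$ and $K(u',y)\subseteq\ov{x'u'}=\ov{qu}$, we get
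\[
\ov{yu'}\subseteq\ov{yu}\subseteq\ov{yu_0}.
\]
Also $h(y,u')>h(x',u')\ge h(y,u)\ge h(y,u_0)$, so $u'\notin I[y,u_0]$. As $[u'yu]$ holds, $u'\notin A(y)$, so $u'\notin K(y,u_0)$. Thus $u'\in K(u_0,y)$, and $u'$ is a better candidate than $u$, a contradiction.
\end{proofclaim}

Fix a line $L$ and a point $u$. By \eqref{eq.chain}, the points $y\in Y$ with $u(y)=u$ and $\ov{yu}=L$ form a chain $y_1<_u\dots<_u y_t$. We call $y_j$ \emph{inner} if $3\le j\le t-1$. By Claims~\ref{cl.anchors} and~\ref{cl.unbeaten}, at most $30km$ points of $Y$ are not inner.

For $j\ge2$ we have $K(y_j,u)=\emptyset$, since a point of this set would be an antipode of $y_1$ with $y_j$ beyond $y_1$. So all points of $L$ are comparable with $y_j$ in $\le_u$.

Let $y=y_j$ be inner, and let $q,q'$ be two predecessors or two successors of $y$ from $u$. They are incomparable and belong to $L$, so both lie strictly between $y_{j-1}$ and $y_{j+1}$. Hence
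\[
K(q,u)=\emptyset,\qquad \ov{qu}\subseteq L,\qquad q'\notin\ov{qu},
\]
and $(q,u)$ is admissible. Claim~\ref{cl.unbeaten}, applied to $y_{j-1}$, shows that $(q,u)\in\mc F$. We charge $y$ to $(q,u)$.

\begin{claim}
At most four inner points are charged to the pairs covered by one anchor of one line.
\end{claim}

\begin{proofclaim}
First suppose that $y$ and $\tilde y$ are charged to $(q,u)$ and $(\tilde q,u)$, with $\ov{qu}=\ov{\tilde qu}$, where $q$ and $\tilde q$ are both predecessors. The points $\tilde q$ and $\tilde y$ lie in $\ov{qu}$, so they are comparable with $y$. We cannot have $y\le_u\tilde q$, since $q'\notin\ov{\tilde qu}$. So $\tilde q<_u y$, and $\tilde y\le_u y$ because $\tilde y$ is adjacent to $\tilde q$. By symmetry $y=\tilde y$. The same argument, with the order reversed, applies to two successors. So a fixed line and a fixed $u$ receive at most two inner points.

Next suppose that $(q,u)$, $(q,u')$, $(q,u'')$ are three charged pairs generating the same line. No point lies beyond $u$, $u'$ or $u''$ from $q$, so $q$ is between each two of them. Let $y_j$ be charged to $(q,u)$. Then $u'$ and $u''$ lie above $q$ in $\le_u$, and are comparable with $y_{j+1}$. As $K(q,u')=K(q,u'')=\emptyset$, the point $y_{j+1}$ lies in both $I[q,u']$ and $I[q,u'']$. This contradicts $[u'qu'']$. So a fixed line and a fixed $q$ occur with at most two points $u$.
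\end{proofclaim}

There are thus at most $40km$ inner points, and at most $80km$ irregular light points in all.
\end{proof}

From now on, \emph{regular} means regular in $V$. We will use the following consequence of (R3).

\begin{lem}\label{lem.rays}
Let $v$ be regular and let $L$ be a line.
\begin{enumerate}[(a)]
\item Consider the points $z\notin A(v)$ with $\ov{vz}=L$ such that $z$ is not adjacent to $v$ or $K(v,z)\not\subseteq A(v)$. They form at most two chains of $\le_v$.
\item Let $v\in W\subseteq V$. At most two points $q\in W\sm A(v)$ with $\ov{vq}=L$ have the following property in $W$: from $v$, the point $q$ has a unique predecessor $p$, this predecessor is not $v$, and $p$ has a successor other than $q$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Group the points $z$ according to the unique neighbour of $v$ in $I[v,z]$. Two points of the same group are comparable, and $v$ lies between any two points of different groups. By (R3) there are at most two groups.

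(b) By (a), it suffices to show that two such points cannot satisfy $\tilde q<_v q$. If they did, then $\tilde q\le_v p$, so the other successor $q'$ of $p$ would lie in $\ov{v\tilde q}=\ov{vq}$. But $q$ and $q'$ are incomparable and both lie above $p$, so $q'\notin\ov{vq}$.
\end{proof}

\section{Long paths}\label{sect.paths}

A \emph{run} is a path with four points. In this section we find a path that contains many runs. The idea is that, if every path contains at most $\lambda$ suitable points, then each line is generated by $O(\lambda^2)$ typical pairs.

\begin{lem}\label{lem.long}
Let $X$ be a set of light regular points with $|V\sm X|\le n/100$. Then some path contains at least $n/(250\sqrt m)$ pairwise disjoint runs whose points are in $X$.
\end{lem}

\begin{proof}
Let $x,y\in X$ be distinct. We say that $y$ is \emph{clear from $x$} if $y\notin A(x)$ and, passing three times from $y$ to a predecessor from $x$, we visit only points of $X\sm\{x\}$. By (R1), each of these steps is uniquely determined.

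Let $\lambda$ be the largest number of points clear from $x$ on a chain of $\le_x$, over all $x\in X$. A path from $x$ through such a chain contains $\lambda$ distinct runs in $X$, hence $\lambda/7$ disjoint ones. It is therefore enough to prove that $\lambda\ge|X|/(17\sqrt m)$.

\begin{claim}
There are at most $|X|^2/8$ ordered pairs $(x,y)$ of distinct points of $X$ such that $y$ is not clear from $x$.
\end{claim}

\begin{proofclaim}
We first count adjacent pairs $\{x,y\}\subseteq X$. By Lemma~\ref{lem.rays}(a), each $x$ has at most $2m$ neighbours $y$ with $K(x,y)\not\subseteq A(x)$. If $K(x,y)\subseteq A(x)$ and $K(y,x)\subseteq A(y)$, then $\ov{xy}$ has at most $2k+2$ points. So the number $e$ of adjacent pairs is at most $2mn+m(2k+2)^2$.

Fix $x$, and let $d(x)$ be its number of neighbours in $X$. Set $T_0=(V\sm X)\cup\{x\}$. Let $T_{i+1}$ consist of $T_0$ and the points $y\in X\sm(A(x)\cup\{x\})$ whose predecessor $p$ from $x$ is in $T_i$. At most $d(x)$ of these points have $p=x$, and at most $|T_i|$ are the only successor of $p$. By Lemma~\ref{lem.rays}(b), there are at most $2m$ others. Hence $|T_3|\le4|T_0|+3d(x)+6m$.

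Every point of $X$ outside $T_3\cup A(x)$ is clear from $x$. So the number of pairs in question is at most $|X|(4n/100+4+6m+k)+6e$, which is less than $|X|^2/8$ by \eqref{eq.small}.
\end{proofclaim}

For $x'$ clear from $x$, let $D(x,x')$ be the set of $y\in X\cap K(x,x')$ such that every point of $I[x,y]$ is comparable with $x'$ in $\le_x$. For fixed $x$ and $y$, the points $x'$ with $y\in D(x,x')$ form a chain, so there are at most $\lambda$ of them. Consequently, for each $x$, at most $|X|/8$ points $x'$ have $|D(x,x')|>8\lambda$.

Call $\{x,x'\}$ \emph{typical} if each of its points is clear from the other, and both $D(x,x')$ and $D(x',x)$ have at most $8\lambda$ points. There are at least $\binom{|X|}2-|X|^2/4\ge|X|^2/5$ typical pairs. In particular $\lambda\ge1$.

\begin{claim}
For each line $L$, some set of at most $26\lambda$ points meets every typical pair generating $L$.
\end{claim}

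\begin{proofclaim}
Among these pairs choose $\{x,x'\}$ with $|I[x,x']|$ minimum, and let $\{p,q\}$ be another, disjoint from $\{x,x'\}$. By Lemma~\ref{lem.abc}, the four points lie on a geodesic. By minimality, and up to exchanging $x$ with $x'$ and $p$ with $q$, we have $[xx'pq]$, $[pxx'q]$ or $[xpx'q]$.

In the first case set $y=p$, and in the second set $y=q$. Then $y\notin A(x)$ and $I[x,y]\subseteq\ov{pq}=\ov{xx'}$. No point $r\in I[x,y]$ satisfies $[rxx']$, since $x$ has only one predecessor from $y$. Hence $y\in D(x,x')$.

In the third case, every $r\in I[x,x']$ belongs to $\ov{pq}$. We cannot have $[pqr]$, since this gives $[x'qr]$, whereas $x'\in I[r,q]$. If $r\in I[p,q]$ then $p\le_x r$, and if $[rpq]$ then $r\le_x p$. So the points $p$ arising in this case form a chain in $I[x,x']$. Each is clear from $q$. Its successive predecessors from $q$ are also its successive predecessors from $x'$, until they reach $x'$. So all but at most three of these points $p$ are clear from $x'$, and there are at most $\lambda+3$ of them.

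Counting both orders of $x,x'$, and these two points themselves, we obtain at most $2(8\lambda+\lambda+3)+2\le26\lambda$ points.
\end{proofclaim}

By Lemma~\ref{lem.rays}(a), a point belongs to at most $2\lambda$ typical pairs generating a given line. Therefore $|X|^2/5\le52\lambda^2m$, and $\lambda\ge|X|/(17\sqrt m)$.
\end{proof}

\section{Lines leaving a path}\label{sect.leaving}

\begin{defi}
Let $v$ be regular and $v'$ adjacent to $v$. A line $L$ \emph{leaves} $(v,v')$ if $v'\notin L$ and $L=\ov{pq}$ for some $p,q$ such that $v$ belongs to $I[p,q]$ and is comparable in $\le_p$ with every point of $I[p,q]$. Let $\ell(v,v')$ be the number of lines that leave $(v,v')$.
\end{defi}

Note that $\ov{vq}$ leaves $(v,v')$ whenever it does not contain $v'$.

\begin{lem}\label{lem.leave}
A line leaves at most four ordered pairs of consecutive points of any path.
\end{lem}

\begin{proof}
Suppose $L=\ov{pq}$ leaves $(v,v')$, and let $z\in L\sm(A(v)\cup\{v\})$. We show that the unique neighbour of $v$ in $I[v,z]$ belongs to $L$. If $z\in I[p,q]$, then $I[v,z]\subseteq I[p,q]$. If $[pqz]$ and $v=q$, then $I[v,z]\subseteq L$. If $[pqz]$ and $v\ne q$, then the neighbour lies in $I[v,q]\subseteq L$. The case $[qpz]$ is symmetric.

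Now traverse the path in the direction from $v$ to $v'$. Unless $v$ is its first point, no later point is an antipode of $v$, and so no later point belongs to $L$. This leaves at most two choices of $v$ for each direction.
\end{proof}

For a set $W$ and distinct $y,z\in W$, write $P(z,y)$ and $S(z,y)$ for the sets of predecessors and successors of $y$ from $z$ in $W$. We say that $(v,v')$ \emph{blocks} a point $y\in W\sm\{v,v'\}$ if
\[
|S(v,y)|\ge2,\quad\text{and either}\quad P(v,y)\ne P(v',y)\quad\text{or}\quad S(v,y)\not\subseteq S(v',y).
\]

\begin{lem}\label{lem.block}
Let $v,v'\in W$ be adjacent regular points, neither of which has an antipode in $W$. Then $(v,v')$ blocks at most $6\,\ell(v,v')$ points that are regular in $W$.
\end{lem}

\begin{proof}
Let $y$ be such a point. Both $P(v,y)$ and $P(v',y)$ are singletons. If $v'\in I[v,y]$, then they are equal and $S(v,y)\subseteq S(v',y)$, so $y$ is not blocked. Also $[vyv']$ is impossible, as $v$ and $v'$ are adjacent. So $v'\notin\ov{vy}$ or $[v'vy]$. In each of three cases, we charge $y$ to a line that leaves $(v,v')$, and we show that no line is charged more than twice.

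\medskip

{\em Case 1:} $v'\notin\ov{vy}$. We charge $y$ to $\ov{vy}$. Since $K(v,y)$ meets $W$, Lemma~\ref{lem.rays}(a) applies, and it suffices to exclude two such points $y<_v\tilde y$ with the same line. Both of any two points of $S(v,y)$ would lie in $\ov{v\tilde y}$, and so be comparable with $\tilde y$. Being adjacent to $y$ in $W$, they would both lie in $I[y,\tilde y]$. As $[\tilde yyv]$ holds, $\tilde y\notin A(y)$, and this contradicts (R1) for $y$.

\medskip

In the remaining cases $[v'vy]$ holds, so $P(v,y)=P(v',y)$. Choose $a\in S(v,y)\sm S(v',y)$. Then $[v'ya]$ and $[v'va]$ both fail. Since $a\in W$, we have $a\notin A(v)$.

\medskip

{\em Case 2:} $P(v,a)=\{y\}$. Then $I[v,a]\cap W\subseteq I[v,y]\cup\{a\}$, which does not contain $v'$. Also $[vav']$ is impossible. So $v'\notin\ov{va}$, and we charge $y$ to $\ov{va}$. The point $a$ determines $y$, and by Lemma~\ref{lem.rays}(b) each line arises from at most two points $a$.

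\medskip

{\em Case 3:} $P(v,a)$ contains a point $r\ne y$. By (R2) for $v$, there is a neighbour $x$ of $v$ with $[ayvx]$ and $I[y,x]=I[y,v]\cup\{x\}$. Apart from $x$, the only neighbour of $v$ in $\ov{xy}$ is the one in $I[v,y]$. We have $v'\notin I[v,y]$, and $v'\ne x$ because $[xya]$ holds. So $\ov{xy}$ leaves $(v,v')$, and we charge $y$ to it.

This line contains just two neighbours of $v$, so it allows at most two choices of $x$. Suppose $y$ and $\tilde y$ give the same line and the same $x$. Both lie above $v$ in $\le_x$, so they are comparable, say $y<_x\tilde y$. The point $a$ lies in $\ov{xy}=\ov{x\tilde y}$ and is adjacent to $y$ in $W$, so $a\le_x\tilde y$. Then $r\le_x\tilde y$, and $r\in\ov{xy}$. But $r$ and $y$ are incomparable in $\le_x$ and both lie above $v$, a contradiction.
\end{proof}

\section{The lower bound}\label{sect.main}

Here is the plan. Let $U$ be the real vector space spanned by the characteristic functions $\one_L$ of the lines, so that $\dim U\le m$. A point $y$ of a run, with at least three neighbours, gives a function in $U$ that is not constant on the run. This function takes equal values at the two points of an adjacent pair that does not block $y$. As each pair blocks few points, we can choose $m+1$ such functions greedily so that they are linearly independent.

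The first lemma supplies points with three neighbours. It is the only place where we need lines that are not universal.

\begin{lem}\label{lem.flat}
Let $W\subseteq V$, and consider pairwise disjoint runs $(p,y,b,c)$ of regular points in $W$ with $\ov{yb}\ne V$. For all but at most $m$ of them, $y$ is an end of $W$ or has at least three neighbours in $W$.
\end{lem}

\begin{proof}
Suppose $y$ is not an end of $W$, and that $p,b$ are its only neighbours in $W$.

Suppose first that $y$ has no other neighbour in $V$, and take $z\notin\ov{yb}$. Then $p$ is the only predecessor of $y$ from $z$, and $y$ has no successor from $z$. So $z\notin A(y)$ and $K(z,y)=\emptyset$, and $y$ is an end of $W$, a contradiction.

Thus $y$ has a third neighbour $t$ in $V$. Let $u$ be terminal for $y$ in $V$, with $t\le_y u$. By (R1), neither $p$ nor $b$ is in $I[y,u]$, so $I[y,u]\cap W=\{y\}$. As $y$ is not an end, $K(u,y)\cap W$ contains a point other than $p$ and $b$. So we can write $\{p,b\}=\{y^+,y^-\}$ with $[uyy^+]$ and $K(u,y^+)\ne\emptyset$.

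In particular $u\notin A(y^+)$, and (R1) for $y^+$ gives $I[u,y^+]=I[u,y]\cup\{y^+\}$. Also $K(y^+,u)=\emptyset$, since a point $s$ of this set would be an antipode of $y$ with $[syy^+]$. Hence the line $L_y=\ov{uy^+}$ satisfies
\[
L_y\cap W\subseteq\{y,y^+\}\cup K(u,y^+),\qquad y^-\notin L_y.
\]

It remains to show that the lines $L_y$ are distinct. Suppose that $L_y=L_{\tilde y}=\ov{\tilde u\tilde y^+}$ for two different runs. Then $[uy^+\tilde y^+]$ and $[\tilde u\tilde y^+y^+]$. The two generating pairs lie on a common geodesic by Lemma~\ref{lem.abc}, so $[uyy^+\tilde y^+\tilde u]$. It follows that $\tilde u\notin A(y)$ and $K(\tilde u,y)\subseteq L_y$. The set $K(\tilde u,y)$ contains neither $y^+$ nor $y^-$, so it is disjoint from $W$. Then $y$ is an end of $W$, a contradiction.
\end{proof}

\begin{lem}\label{lem.function}
Let $(p,y,b,c)$ be a run of regular points in $W$. Suppose that $y$ is regular in $W$, is not an end of $W$, and has at least three neighbours in $W$. Then there is $f\in U$ with the following properties.
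\begin{enumerate}[(a)]
\item $f$ is not constant on the run.
\item Let $v,v'\in W$ lie outside the run and have no antipode in $W$. If $f(v)>f(v')$, then $(v,v')$ blocks $y$.
\end{enumerate}
\end{lem}

\begin{proof}
For every $v\in W\sm(A(y)\cup\{y\})$ we have $|P(v,y)|=1$ and $|S(v,y)|\ge1$. This applies to $v=c$, since $[cyp]$.

\medskip

{\em Case 1:} $|S(c,y)|=1$. Let $f=\sum_a\one_{\ov{ya}}$, where $a$ ranges over the neighbours of $y$ in $W$. A point $v\in W\sm\{y\}$ lies in $\ov{ya}$ exactly when $a\in P(v,y)\cup S(v,y)$. So $f(v)=1+|S(v,y)|$ for $v\in W\sm(A(y)\cup\{y\})$, which gives (b). Moreover $f(c)=2$ and $f(y)\ge3$.

\medskip

{\em Case 2:} $|S(c,y)|\ge2$. Let $B=S(b,y)\sm A(b)$, and set
\[
f=\sum_{a\in B}\one_{\ov{ab}}-\one_{\ov{yb}}.
\]
For $v\in K(y,b)\cap W$, every $a\in S(v,y)$ satisfies $[aybv]$, so $S(v,y)\subseteq B$. Taking $v=c$, we get $f(y)=|B|-1\ge1$.

For $a\in B$, property (R1) for $b$ gives $I[a,b]\cap W=\{a,y,b\}$. Hence a point $v\in W\sm\{y,b\}$ lies in $\ov{ab}$ exactly when
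\[
v\in K(b,y)\text{ and }a\in P(v,y),\qquad\text{or}\qquad v\in K(y,b)\text{ and }a\in S(v,y).
\]
If $v\in K(b,y)\sm A(b)$, then $v\notin A(y)$, and the unique point of $P(v,y)$ belongs to $B$. So $f(v)=0$ in that case. In particular $f(p)=0$, since $[pbc]$ shows that $p\notin A(b)$. This proves (a).

For $v$ as in (b), we have shown that
\[
f(v)=\begin{cases}|S(v,y)|-1&\text{if }P(v,y)=\{b\},\\ 0&\text{otherwise.}\end{cases}
\]
These values are nonnegative, and (b) follows.
\end{proof}

\begin{proof}[ of Theorem~\ref{thm.main}]
Recall our assumption that $m\le10^{-7}n^{4/5}$. Suppose also, for a contradiction, that there are fewer than $n/2000$ disjoint pairs generating a universal line.

By Lemmas~\ref{lem.antipodes} and~\ref{lem.regular} and by \eqref{eq.small}, all but at most $n/500$ points are light and regular. Apply Lemma~\ref{lem.long} repeatedly, each time removing the runs found, until at least $n/500$ runs have been found. This is possible because, before then, at most $n/500+4n/500=n/100$ points are unavailable. We obtain at least $n/500$ disjoint runs of light regular points, lying on at most $\sqrt m/2+1\le2\sqrt m$ paths.

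The \emph{weight} of a run is the sum of $\ell(v,v')$ over its ordered pairs of consecutive points. By Lemma~\ref{lem.leave}, the total weight is at most $8m^{3/2}$. So at most $n/1000$ runs have weight more than $k$. Discard them, and discard the runs $(p,y,b,c)$ with $\ov{yb}=V$. More than $n/2000$ runs remain.

We choose, for $j=1,\dots,m+1$, a function $f_j\in U$ and consecutive points $v_j,v_j'$ of a new run, such that no two chosen points are antipodes and
\begin{equation}\label{eq.triangular}
f_j(v_j)\ne f_j(v_j'),\qquad f_j(v_i)=f_j(v_i')\quad\text{for all }i<j.
\end{equation}
Suppose this has been done for the first $j\le m$ indices, and set
\[
W=V\sm\bigcup_{i\le j}\bigl(A(v_i)\cup A(v_i')\bigr).
\]
The chosen points belong to $W$ and have no antipode in $W$. We exclude the following runs $(p,y,b,c)$, in turn:
\begin{itemize}
\item the $j$ runs already used, and the at most $2kj$ runs not contained in $W$;
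\item those for which $y$ is not regular in $W$, at most $80km$ by Lemma~\ref{lem.regular};
\item those for which $y$ is an end of $W$, at most $14km$ by Lemma~\ref{lem.ends};
\item those for which $y$ has only two neighbours in $W$, at most $m$ by Lemma~\ref{lem.flat};
\item those for which $y$ is blocked by some $(v_i,v_i')$ or $(v_i',v_i)$, at most $6kj$ by Lemma~\ref{lem.block}.
\end{itemize}
In total we exclude at most $104km$ runs, which is less than $n/2000$ by \eqref{eq.small}.

So some run remains. Lemma~\ref{lem.function} gives a function $f_{j+1}\in U$ and consecutive points $v_{j+1},v_{j+1}'$ of this run satisfying \eqref{eq.triangular}. These two points are adjacent and lie in $W$, so they are not antipodes of each other or of any earlier chosen point. The construction therefore continues.

By \eqref{eq.triangular}, the matrix with entries $f_j(v_i)-f_j(v_i')$ is triangular with nonzero diagonal. Hence $f_1,\dots,f_{m+1}$ are linearly independent, which contradicts $\dim U\le m$.
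\end{proof}

The exponent $4/5$ comes from comparing two quantities: each step of the construction excludes about $m^{3/2}/n$ points, and we need $m+1$ steps. Conjecture~\ref{conj.cc} remains open, and so does the following weaker form of the question raised in \cite{BBC}.

\begin{conj}
Every $n$-point pseudometric betweenness with no universal line has $\Omega(n)$ lines.
\end{conj}

\begin{thebibliography}{99}

\bibitem{ACHKS} P.~Aboulker, X.~Chen, G.~Huzhang, R.~Kapadia and C.~Supko, Lines, betweenness and metric spaces, \emph{Discrete Comput. Geom.} 56 (2016), 427--448. Statements are numbered as in arXiv:1412.8283.

\bibitem{AMRZ} P.~Aboulker, M.~Matamala, P.~Rochet and J.~Zamora, A new class of graphs that satisfies the Chen--Chv\'atal conjecture, \emph{J. Graph Theory} 87 (2018), 77--88.

\bibitem{BBC} L.~Beaudou, A.~Bondy, X.~Chen, E.~Chiniforooshan, M.~Chudnovsky, V.~Chv\'atal, N.~Fraiman and Y.~Zwols, Lines in hypergraphs, \emph{Combinatorica} 33 (2013), 633--654.

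\bibitem{Bose} R.~C.~Bose, A note on Fisher's inequality for balanced incomplete block designs, \emph{Ann. Math. Statist.} 20 (1949), 619--620.

\bibitem{DBE} N.~G.~de Bruijn and P.~Erd\H{o}s, On a combinatorial problem, \emph{Indag. Math.} 10 (1948), 421--423.

\bibitem{CC} X.~Chen and V.~Chv\'atal, Problems related to a de Bruijn--Erd\H{o}s theorem, \emph{Discrete Appl. Math.} 156 (2008), 2101--2108.

\bibitem{survey} V.~Chv\'atal, A De Bruijn--Erd\H{o}s theorem in graphs?, arXiv:1812.06288.

\bibitem{E43} P.~Erd\H{o}s, Three point collinearity, Problem 4065, \emph{Amer. Math. Monthly} 50 (1943), 65.

\bibitem{Huang} C.~Huang, Improved lower bound towards Chen--Chv\'atal conjecture, arXiv:2310.15058.

\bibitem{MZ} M.~Matamala and J.~Zamora, Lines in bipartite graphs and in 2-metric spaces, arXiv:1803.07154.

\bibitem{menger} K.~Menger, Untersuchungen \"uber allgemeine Metrik, \emph{Math. Ann.} 100 (1928), 75--163.

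\end{thebibliography}

\end{document}
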